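# Invariant Free Quotients of Demuškin Groups

Claude

*Autonomous unpublished manuscript*

This note deals with those free quotients of a Demuškin group which are stable under a finite group of operators. Recall that a pro-$p$-group $G$ is a Demuškin group if $H^1(G,\mathbb{Z}/p\mathbb{Z})$ is finite, $H^2(G,\mathbb{Z}/p\mathbb{Z})$ has order $p$, and

$$H^1(G,\mathbb{Z}/p\mathbb{Z})\times H^1(G,\mathbb{Z}/p\mathbb{Z})\xrightarrow{\ \cup\ }H^2(G,\mathbb{Z}/p\mathbb{Z})$$

is a perfect pairing. An infinite Demuškin group has cohomological dimension 2, and its dualizing module $I$ is a copy of $\mathbb{Q}_p/\mathbb{Z}_p$ on which $G$ acts through a character, cf. [6] I §4.5. We treat the groups whose invariant $q=\#(I^G)$ is finite and greater than 2.

The standard example is the Galois group of the maximal $p$-extension of $\mathbb{Q}_p(\zeta_p)$, $p$ odd, with $G(\mathbb{Q}_p(\zeta_p)|\mathbb{Q}_p)$ as group of operators. For the ranks of free quotients of Demuškin groups see [7] and [10], and for Demuškin groups with operators see [8] and [1].

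Let $\Delta$ be a finite abelian group of exponent dividing $p-1$ which acts on $G$. If $F$ is a $\Delta$-invariant free quotient of $G$, then the submodule $H^1(F,\mathbb{Z}/q\mathbb{Z})$ of $H^1(G,\mathbb{Z}/q\mathbb{Z})$ is free and $\Delta$-invariant, and the cup-product and the Bockstein homomorphism vanish on it. Wingberg's theorem, [9] theorem 2.4, says that every submodule with these properties arises in this way. His proof lifts the action of $\Delta$ to a free presentation of $G$, and chooses a basis adapted simultaneously to the action, the relation and the submodule. It then proceeds along the descending $q$-central series, using Labute's description [5] prop. 5 of its graded pieces.

We give a simpler proof, in which no presentation of $G$ and no central series occurs. Call a quotient $Q$ of $G\rtimes\Delta$ isotropic if it acts on $I$ and the inflation $H^2(Q,I)\to H^2(G\rtimes\Delta,I)$ is zero. In §1 we deduce from the defining property of $I$ that *a maximal isotropic quotient has cohomological $p$-dimension at most 1*. In §2 we check, by computing $H^2$ of an abelian group, that the given submodule defines an isotropic quotient. The theorem follows at once. A final remark extends it to every finite group $\Delta$ of order prime to $p$.

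The use of embedding problems for $G\rtimes\Delta$, controlled by the dualizing module, is taken from [9] prop. 1.3. Correcting one lifting in order to remove the next obstruction is the idea behind the classification of Demuškin groups by Demuškin, Serre and Labute, cf. [5]. Isotropy is the analogue of the vanishing of the fundamental class of a surface in the homology of a quotient of its fundamental group, cf. [3]. The criterion for a class to be inflated in lemma 1.2 belongs to the seven-term exact sequence, cf. [2]; for central extensions its homological counterpart is Ganea's sequence [4]. What is added here is the observation that isotropy can be preserved in each extension of degree $p$, so that no filtration is needed.

# 1 Isotropic Quotients

Let $G$ be a $p$-Demuškin group with dualizing module $I$ and invariant $2<q<\infty$. Let $\chi:G\to\operatorname{Aut}(I)=\mathbb{Z}_p^\times$ be the action on $I$, and let $\Delta$ be a finite abelian group of exponent dividing $p-1$ acting on $G$. We put

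$$\mathcal G=G\rtimes\Delta\qquad\text{and}\qquad X^\vee=\operatorname{Hom}(X,\mathbb{Q}_p/\mathbb{Z}_p).$$

Subgroups are closed, and homomorphisms and cochains are continuous.

We have $cd_p\,\mathcal G=2$, and the groups $H^i(\mathcal G,M)$ are finite for finite $p$-primary modules $M$. Since $G$ is open in $\mathcal G$, the dualizing module of $\mathcal G$ at $p$ is again $I$, with an action extending that of $G$. By the definition of the dualizing module and passage to the direct limit, this means the following, cf. [6] I §3.5, prop. 17 and 18.

**(D)** *There is an isomorphism $H^2(\mathcal G,I)\cong\mathbb{Q}_p/\mathbb{Z}_p$, and for every discrete $p$-primary torsion $\mathcal G$-module $M$ the map*

$$\operatorname{Hom}_{\mathcal G}(M,I)\longrightarrow H^2(\mathcal G,M)^\vee,\qquad f\longmapsto f_*\,,$$

*is bijective.*

We also use two general facts on a profinite group $Q$, cf. [6] I §3.1, prop. 11 and §3.4, prop. 16.

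**(C1)** *If $H^2(Q,A)=0$ for all simple discrete $Q$-modules $A$ killed by $p$, then $cd_p\,Q\le1$.*

**(C2)** *If $cd_p\,Q\le1$ and $Y\to X$ is a surjection of profinite groups whose kernel is a pro-$p$-group, then every homomorphism $Q\to X$ lifts to $Y$.*

**Definition 1.1** *A quotient $Q=\mathcal G/N$ is called* **isotropic** *if $N\subseteq\ker(\chi)\subseteq G$ and the map $\mathit{inf}:H^2(Q,I)\to H^2(\mathcal G,I)$ is zero.*

**Lemma 1.2** *Let $Q$ be an isotropic quotient of $\mathcal G$ and let*

$$1\longrightarrow A\longrightarrow E\longrightarrow Q\longrightarrow1$$

*be an extension of profinite groups with $\#A=p$. Then the projection $\mathcal G\to Q$ has a lifting $\mathcal G\to E$ which induces the zero map $H^2(E,I)\to H^2(\mathcal G,I)$.*

**Proof:** Let $e\in H^2(Q,A)$ be the class of $E$. For every $f\in\operatorname{Hom}_{\mathcal G}(A,I)=\operatorname{Hom}_Q(A,I)$ we have

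$$f_*\,\mathit{inf}(e)=\mathit{inf}(f_*e)=0,$$

because $Q$ is isotropic. Hence $\mathit{inf}(e)=0$ by (D), i.e. there is a lifting $\varphi:\mathcal G\to E$. For each 1-cocycle $c:\mathcal G\to A$ the map $c\varphi:g\mapsto c(g)\varphi(g)$ is another lifting. We will find $c$ such that $(c\varphi)^*=0$.

For $\alpha\in H^2(E,I)$ let $E_\alpha$ be the corresponding extension of $E$ by $I$, and let $M_\alpha\subseteq E_\alpha$ be the preimage of $A$. The group $M_\alpha$ is abelian, since $I$ is central in it and $A$ is cyclic. Thus $Q=E_\alpha/M_\alpha$ acts on it by conjugation, and we obtain an exact sequence of discrete $\mathcal G$-modules and its connecting homomorphism:

$$0\longrightarrow I\longrightarrow M_\alpha\longrightarrow A\longrightarrow0,\qquad\quad\delta_\alpha:H^1(\mathcal G,A)\longrightarrow H^2(\mathcal G,I).$$

Lift $\varphi$ and $c$ to continuous maps $s:\mathcal G\to E_\alpha$ and $b:\mathcal G\to M_\alpha$. The class $\varphi^*\alpha$ is represented by the factor system $z(g,h)=s(g)s(h)s(gh)^{-1}$. The map $g\mapsto b(g)s(g)$ lifts $c\varphi$, and its factor system is $b(g)\cdot{}^gb(h)\cdot z(g,h)\cdot b(gh)^{-1}$. Therefore

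$$(c\varphi)^*\alpha=\varphi^*\alpha+\delta_\alpha[c].\tag{1}$$

*Claim*: If $\delta_\alpha=0$, then $\varphi^*\alpha=0$.

Indeed, in this case $H^2(\mathcal G,I)\to H^2(\mathcal G,M_\alpha)$ is injective. By (D), the restriction $\operatorname{Hom}_{\mathcal G}(M_\alpha,I)\to\operatorname{Hom}_{\mathcal G}(I,I)$ is surjective, and so $M_\alpha=I\oplus A'$ with a $Q$-submodule $A'$. Then $A'$ is normal in $E_\alpha$, and $E_\alpha/A'$ is an extension of $Q$ by $I$ whose pull-back to $E$ is $E_\alpha$. Hence $\alpha$ comes from $H^2(Q,I)$, and the claim follows from the isotropy of $Q$.

By (1), the map

$$\delta:H^2(E,I)\longrightarrow H^1(\mathcal G,A)^\vee,\qquad\alpha\longmapsto\delta_\alpha\,,$$

is a homomorphism, and by the claim the character $\varphi^*:H^2(E,I)\to\mathbb{Q}_p/\mathbb{Z}_p$ vanishes on its kernel. Hence $-\varphi^*=\lambda\circ\delta$ for some character $\lambda$ of $H^1(\mathcal G,A)^\vee$. Since $H^1(\mathcal G,A)$ is finite, $\lambda$ is the evaluation at a class $[c]$. For this $c$, formula (1) gives $(c\varphi)^*\alpha=0$ for all $\alpha$. □

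**Proposition 1.3** *If $\mathcal G/N_0$ is isotropic, then $\mathcal G$ has a normal subgroup $N\subseteq N_0$ such that $cd_p\,\mathcal G/N\le1$.*

**Proof:** Consider the normal subgroups $N\subseteq N_0$ of $\mathcal G$ with isotropic quotient. The intersection of a chain $(N_i)$ of such subgroups is again one, because

$$H^2\big(\mathcal G/\textstyle\bigcap_iN_i\,,I\big)=\varinjlim_iH^2(\mathcal G/N_i,I).$$

By Zorn's lemma there is a minimal one, $N$ say. Put $Q=\mathcal G/N$.

Suppose that $cd_p\,Q>1$. By (C1) there is a non-split extension $E$ of $Q$ by a simple module $A$ killed by $p$. The normal pro-$p$-subgroup $G/N$ has non-zero fixed points on $A$, and so acts trivially. Thus $A$ is a simple $\mathbb{F}_p[\Delta]$-module, and $\#A=p$ by the assumption on $\Delta$.

Let $\varphi:\mathcal G\to E$ be a lifting as in lemma 1.2. It is surjective, since otherwise its image would be a complement of $A$. Hence $\ker\varphi$ is a proper subgroup of $N$ with isotropic quotient $E$, contrary to the choice of $N$. □

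# 2 Invariant Free Quotients

We keep the notation of §1. The group $\Gamma=\chi(G)$ is a non-trivial subgroup of $1+q\mathbb{Z}_p$, and so $\Gamma\cong\mathbb{Z}_p$, as $q>2$. For any pro-$p$-group we denote by

$$B:H^1(-,\mathbb{Z}/q\mathbb{Z})\longrightarrow H^2(-,\mathbb{Z}/q\mathbb{Z})$$

the Bockstein homomorphism of the sequence $0\to\mathbb{Z}/q\mathbb{Z}\to\mathbb{Z}/q^2\mathbb{Z}\to\mathbb{Z}/q\mathbb{Z}\to0$. We need an isotropic quotient to which proposition 1.3 can be applied.

**Lemma 2.1** *Let $U$ be a free $\mathbb{Z}/q\mathbb{Z}$-module of finite rank and let $T\subseteq U$ be a subgroup such that $U/T$ is cyclic. Then $H^2(T,\mathbb{Z}/q\mathbb{Z})$ is generated by the restrictions of the classes $Bv$ and $v\cup v'$, where $v,v'\in H^1(U,\mathbb{Z}/q\mathbb{Z})$.*

**Proof:** By the elementary divisor theorem there are coordinates $v_1,\dots,v_r$ on $U$ in which $T=C_1\times\dots\times C_r$, with $C_i=\mathbb{Z}/q\mathbb{Z}$ for $i<r$ and $C_r\subseteq\mathbb{Z}/q\mathbb{Z}$. Consider the universal coefficient sequence

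$$0\longrightarrow\operatorname{Ext}^1_{\mathbb Z}(T,\mathbb{Z}/q\mathbb{Z})\longrightarrow H^2(T,\mathbb{Z}/q\mathbb{Z})\longrightarrow\operatorname{Hom}(\textstyle\bigwedge^2T,\mathbb{Z}/q\mathbb{Z})\longrightarrow0.$$

The group on the left is a quotient of $\operatorname{Ext}^1_{\mathbb Z}(U,\mathbb{Z}/q\mathbb{Z})$, which is generated by the $Bv_i$. Since $\bigwedge^2T=\bigoplus_{i<j}C_i\otimes C_j=\bigoplus_{i<j}C_j$, the group on the right is generated by the alternating forms $v_i\wedge v_j$. These are the images of the classes $v_i\cup v_j$. □

**Lemma 2.2** *Let $\varepsilon:G\twoheadrightarrow U$ be a surjection with $\Delta$-invariant kernel onto a free $\mathbb{Z}/q\mathbb{Z}$-module $U$. Assume that $\varepsilon^*:H^2(U,\mathbb{Z}/q\mathbb{Z})\to H^2(G,\mathbb{Z}/q\mathbb{Z})$ is zero. Then $\mathcal G/(\ker\varepsilon\cap\ker\chi)$ is isotropic.*

**Proof:** Both kernels are normal in $\mathcal G$. Let $W\cong G/(\ker\varepsilon\cap\ker\chi)$ be the image of $(\varepsilon,\chi):G\to U\times\Gamma$, and consider the maps

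$$H^2(U\times\Gamma,I)\xrightarrow{\ res\ }H^2(W,I)\xrightarrow{\ \mathit{inf}\ }H^2(G,I).\tag{2}$$

The restriction $H^2(\mathcal G,I)\to H^2(G,I)$ is injective, as $\#\Delta$ is prime to $p$. So it suffices to prove that the second map in (2) vanishes. We show that the composite is zero and that the first map is surjective.

Let $Z\subseteq U\times\Gamma$ be any subgroup projecting isomorphically onto $\Gamma$, so that $U\times\Gamma=U\times Z$. Then $I^Z=I^G\cong\mathbb{Z}/q\mathbb{Z}$. Moreover $H^i(Z,I)=0$ for $i\ge1$, since $Z\cong\mathbb{Z}_p$ and $H^1(Z,I)\cong I/qI=0$. For every subgroup $T\subseteq U$ the inflation

$$H^2(T,\mathbb{Z}/q\mathbb{Z})\cong H^2(T,I^Z)\longrightarrow H^2(T\times Z,I)\tag{3}$$

is therefore an isomorphism, and it is compatible with restriction in $T$.

First take $Z=\Gamma$ and $T=U$. Then (3) identifies the composite (2) with $\varepsilon^*$ followed by $H^2(G,I^G)\to H^2(G,I)$. Hence the composite is zero.

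Next let $Z$ be generated by an element $(u,\gamma)\in W$, where $\gamma$ generates $\Gamma$, and let $T=W\cap U$. Then $W=T\times Z$. As $W$ projects onto $U$, the group $U/T$ is generated by $u$. Now (3) identifies the first map in (2) with the restriction $H^2(U,\mathbb{Z}/q\mathbb{Z})\to H^2(T,\mathbb{Z}/q\mathbb{Z})$, which is surjective by lemma 2.1. □

We can now prove Wingberg's theorem.

**Theorem 2.3** *Suppose that a finite abelian group $\Delta$ of exponent dividing $p-1$ acts on a $p$-Demuškin group $G$ with invariant $2<q<\infty$. Let $V\subseteq H^1(G,\mathbb{Z}/q\mathbb{Z})$ be a submodule with the following properties:*

(i) *$V$ is free over $\mathbb{Z}/q\mathbb{Z}$ and stable under $\Delta$,*

(ii) *$v\cup v'=0$ for all $v,v'\in V$,*

(iii) *$Bv=0$ for all $v\in V$.*

*Then $V=H^1(F,\mathbb{Z}/q\mathbb{Z})$ for some $\Delta$-invariant surjection $G\twoheadrightarrow F$ onto a free pro-$p$-group $F$.*

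**Proof:** Let $U=\operatorname{Hom}(V,\mathbb{Z}/q\mathbb{Z})$ and let $\varepsilon:G\to U$ be the evaluation map. It commutes with $\Delta$, and it identifies $H^1(U,\mathbb{Z}/q\mathbb{Z})$ with $V$; in particular it is surjective. By (ii), (iii) and lemma 2.1 with $T=U$, the map $\varepsilon^*$ vanishes on $H^2(U,\mathbb{Z}/q\mathbb{Z})$. By lemma 2.2 and proposition 1.3, the surjection

$$\varepsilon\rtimes\mathrm{id}:\mathcal G\longrightarrow U\rtimes\Delta$$

factors through a quotient $Q$ of $\mathcal G$ with $cd_p\,Q\le1$.

Choose a basis $u_1,\dots,u_r$ of $U$ on which $\Delta$ acts by characters $\psi_i:\Delta\to\mu_{p-1}\subseteq\mathbb{Z}_p^\times$. Let $F_r$ be the free pro-$p$-group on $y_1,\dots,y_r$, with $\sigma\in\Delta$ acting by $y_i\mapsto y_i^{\psi_i(\sigma)}$. The assignment $y_i\mapsto u_i$ defines a surjection $F_r\rtimes\Delta\to U\rtimes\Delta$ with kernel $(F_r)^q[F_r,F_r]$. By (C2), applied to $Q$, the map $\varepsilon\rtimes\mathrm{id}$ lifts to a homomorphism

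$$\pi:\mathcal G\longrightarrow F_r\rtimes\Delta.$$

The subgroup $\pi(G)$ of $F_r$ maps onto $U$, hence onto the Frattini quotient of $F_r$, and so $\pi(G)=F_r$. The kernel of $\pi$ lies in $G$ and is normal in $\mathcal G$. Thus $F=G/\ker\pi\cong F_r$ is a $\Delta$-invariant free quotient of $G$, and inside $H^1(G,\mathbb{Z}/q\mathbb{Z})$ we have

$$H^1(F,\mathbb{Z}/q\mathbb{Z})=H^1(U,\mathbb{Z}/q\mathbb{Z})=V.\qquad\square$$

For an involution we recover [9] cor. 2.5. Here we use the standard facts that, for $G$ of rank $n+2$, the module $H^1(G,\mathbb{Z}/q\mathbb{Z})$ is free of rank $n+2$ and its cup-product with values in $H^2(G,\mathbb{Z}/q\mathbb{Z})\cong\mathbb{Z}/q\mathbb{Z}$ is perfect, cf. [5]. The signs $\pm$ denote eigenspaces.

**Corollary 2.4** *Let $p$ be odd, let $G$ have rank $n+2$, and assume that the generator of $\Delta\cong\mathbb{Z}/2\mathbb{Z}$ acts by $-1$ on $H^2(G,\mathbb{Z}/q\mathbb{Z})$. For every decomposition $n/2=u^++u^-$ into non-negative integers, $G$ has a $\Delta$-invariant free quotient $F$ with*

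$$\operatorname{rank}_{\mathbb{Z}_p}(F^{ab})^+=u^++1,\qquad\operatorname{rank}_{\mathbb{Z}_p}(F^{ab})^-=u^-.$$

**Proof:** Put $H=H^1(G,\mathbb{Z}/q\mathbb{Z})$. By equivariance, $B$ vanishes on $H^+$, and the cup-product vanishes on $H^+$ and on $H^-$. So $H^+$ and $H^-$ are dual to each other and free of rank $n/2+1$. Choose a basis $f_0,\dots,f_{n/2}$ of $H^-$ with $Bf_i=0$ for $i\ge1$, and let $e_0,\dots,e_{n/2}$ be the dual basis of $H^+$. Now apply theorem 2.3 to the span $V$ of the $e_i$ with $i\le u^+$ and the $f_i$ with $i>u^+$, and observe that $F^{ab}/q$ is dual to $V$. □

**Remark:** Theorem 2.3 holds for every finite group $\Delta$ of order prime to $p$. The stronger assumption on $\Delta$ was used in two places only.

First, it provided an action on $F_r$ lifting the action on $U$. In general such an action exists by (C2), since $cd_p\,\Delta=0$ and $\operatorname{Aut}(F_r)\to\operatorname{Aut}(U)$ is a surjection whose kernel is a pro-$p$-group.

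Secondly, it gave $\#A=p$ in proposition 1.3. In general $A$ is only a simple $\mathbb{F}_p[\Delta]$-module. A lifting $\varphi$ to the non-split extension $E$ is still surjective, because $\varphi(\mathcal G)\cap A$ is a submodule of $A$. In lemma 1.2 the order of $A$ served only to make $M_\alpha$ abelian. For a non-split extension $E$ by a simple module $A$ this can be seen as follows.

Let $P$ be the kernel of $E\to\Delta$, a pro-$p$-group in which $A$ is central. Then $A$ lies in the Frattini subgroup $\Phi(P)$. Otherwise $A$ embeds into $P/\Phi(P)$, and Maschke's theorem gives $P=A\times P'$ with $P'$ normal in $E$. The extension $E/P'$ of $\Delta$ by $A$ splits, and the preimage of a complement is a complement of $A$ in $E$, which is impossible.

Since $I$ is divisible and central in $M_\alpha$, the group $M_\alpha$ is generated by $I$ and elements $m$ with $m^p=1$. For such an $m$, and $x\in P$ with a lift $\tilde x\in E_\alpha$, write $\tilde xm\tilde x^{-1}=t(x)m$. Then $t(x)$ does not depend on the lift and lies in the subgroup of order $p$ of $I$, on which $P$ acts trivially. So $t$ is a homomorphism, and it vanishes on $\Phi(P)\supseteq A$. Hence $m$ is central in $M_\alpha$, and $M_\alpha$ is abelian.
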